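# A SHARP UNIQUENESS CRITERION FOR WEAK SOLUTIONS OF FORWARD–BACKWARD SDES

Claude

*Autonomous unpublished manuscript*

We study nondegenerate Markovian forward–backward SDEs with bounded, uniformly continuous coefficients. For coefficients that are Lipschitz in the backward variables, we find an integral condition on the moduli of continuity of the data that is necessary and sufficient for all equations with these moduli to be unique in law. The result holds in all dimensions and assumes no comparison principle. In particular, a terminal function with modulus $o(|\log r|^{-1/2})$ always gives uniqueness, while $O(|\log r|^{-1/2})$ does not. If the diffusion coefficient $\sigma$ is $C^{1,1}$ in $y$, and $\sigma$, $\partial_y\sigma$ are square-Dini continuous in $x$, then every bounded uniformly continuous terminal function gives uniqueness. This fails for an autonomous $\sigma(y)$ that belongs to $C^{1,\alpha}$ for all $\alpha<1$.

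**1. Introduction.** By a theorem of Stroock and Varadhan [17], a nondegenerate SDE with bounded continuous coefficients is unique in law. This paper determines how much of that theorem survives for the forward–backward SDE (FBSDE)

$$
\begin{cases}X_t=x+\displaystyle\int_0^t\sigma(s,X_s,Y_s)\,dW_s,\\[2mm] Y_t=g(X_T)+\displaystyle\int_t^Th(s,X_s,Y_s,Z_s)\,ds-\int_t^TZ_s\,dW_s,\end{cases}\tag{1.1}
$$

where $X,W$ take values in $\mathbb R^d$ and $Y$ in $\mathbb R^m$. With $a=\frac12\sigma\sigma^T$, the Four Step Scheme [13] associates to it the PDE

$$
u_t+a(t,x,u):D^2u+h(t,x,u,Du\,\sigma(t,x,u))=0,\qquad u(T,\cdot)=g.\tag{1.2}
$$

Weak solutions of FBSDEs were introduced by Antonelli and Ma [1]. For $d=m=1$, Ma, Zhang and Zheng [15, Theorem 5.6] proved uniqueness in a restricted class of weak solutions, *assuming* the comparison principle for viscosity solutions of (1.2). Ma and Zhang [14] enlarged the class to all square integrable solutions, and Wang and Zhang [18] adapted the method to FBSDEs in weak formulation. This approach rests on comparison, which requires $m=1$ and is hard to verify when $\sigma$ depends on $y$.

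Delarue and Guatteri [4] proved uniqueness under explicit conditions: $m=1$, the coefficients are Lipschitz in the backward variables, and $a$, $g$ are Hölder continuous in $x$. They also allow a drift and a quadratic driver, which we do not consider. On the PDE side, Koch and Lamm [9] treat continuous data for equations in divergence form, which covers (1.2) when $a$ is smooth in $(x,y)$.

It is natural to expect that a Lipschitz condition in $(y,z)$ makes the comparison hypothesis of [15] unnecessary. We show that this is false, and we find the exact replacement. Let $\omega$ be the modulus of continuity of $g$. Put $\kappa\equiv1$ if $\sigma$ is only assumed Lipschitz in $y$. If $\sigma$ is $C^{1,1}$ in $y$, let $\kappa$ be the modulus of continuity of $\sigma$ and $\partial_y\sigma$ in $x$. Our main result (Theorems 4.5 and 5.1) is that all equations with these moduli, in all dimensions $d$ and $m$, are unique in law **if and only if**

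$$
\liminf_{r\downarrow0}\ \frac1{\log(1/\omega(r))}\int_r^1\kappa(s)^2\omega(s)^2\,\frac{ds}s=0.\tag{1.3}
$$

Two further results complete the picture. Theorem 6.4 shows that the $C^{1,1}$ condition matters even when $\sigma=\sigma(y)$ and $h=0$. Theorem 3.3 concerns $m=1$ without any Lipschitz condition. It shows that uniqueness in law is equivalent to uniqueness of Sobolev solutions of (1.2), and it contains the uniqueness theorem of [15].

As in [4], we compare $Y$ with $u(t,X)$ by means of Krylov and Calderón–Zygmund estimates. The difficulty is that $D^2u(t,X_t)$ need not be integrable near $T$. We exploit its cancellations through a square function estimate, in the spirit of [6, 9], but under the law of an arbitrary weak solution. The argument is then closed as in Nagumo's criterion for ODEs. The first counterexample uses lacunary coefficients, as do the singular diffusions of [5], and a recursion for bounded trigonometric polynomials akin to those in [7]. The second borrows the idea of iterated lamination from convex integration (see [16]).

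Section 2 contains the definitions and the linear estimates. Section 3 treats existence and the scalar criterion. Section 4 proves that (1.3) is sufficient, and Sections 5 and 6 contain the counterexamples.

**2. Preliminaries.** We write $E_t$, $P_t$ for conditioning on $\mathcal F_t$. Constants $C,c>0$ may change from line to line.

A. SOLUTIONS AND ASSUMPTIONS. Fix $p=4(d+1)$.

DEFINITION 2.1. A *weak solution* of (1.1) consists of a filtered probability space with a Brownian motion $W$, continuous adapted processes $X,Y$ and a progressively measurable $Z$, such that $E\int_0^T|Z|^2dt<\infty$ and (1.1) holds. Weak solutions starting at $(t,x)$ are defined likewise. *Uniqueness in law* refers to the law of $(X,Y,Z,W)$, with $Z$ regarded as an element of $L^2[0,T]$.

A *solution* of (1.2) is a bounded continuous function on $[0,T]\times\mathbb R^d$ that belongs to $W^{1,2}_{p,\mathrm{loc}}([0,T)\times\mathbb R^d)$, equals $g$ at $T$ and satisfies the equation a.e.

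A *modulus* is a bounded, continuous, concave, nondecreasing function on $[0,\infty)$ that vanishes exactly at $0$. It satisfies $\omega(\lambda r)\le(1\vee\lambda)\omega(r)$. Below, $\omega$ is a modulus, and $\kappa$ is either a modulus or the constant $1$.

- **(H1)** $\sigma,h,g$ are bounded and Borel, and uniformly continuous in $(x,y,z)$, uniformly in $t$.
- **(H2)** $K^{-1}I\le\sigma\sigma^T\le KI$ for some $K$.
- **(G$_\omega$)** $|g(x)-g(x')|\le C\omega(|x-x'|)$.
- **(L$_\kappa$)** $\sigma$ and $h$ are Lipschitz in $(y,z)$, uniformly in $(t,x)$. If $\kappa\equiv1$, nothing more is required. If $\kappa$ is a modulus, we also require
$$|\sigma(t,x,y)-\sigma(t,x',y)|+|\partial_y\sigma(t,x,y)-\partial_y\sigma(t,x',y')|\le C\big(\kappa(|x-x'|)+|y-y'|\big).$$

Assumptions (H1) and (H2) are those of [15], and they are in force throughout. They imply (G$_\omega$) for some $\omega$.

B. LINEAR ESTIMATES. A symmetric matrix field is called *elliptic* if its eigenvalues lie in a fixed compact subset of $(0,\infty)$. Put
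$$Q=Q(t,x,r)=[t,t+\tfrac34r^2]\times B(x,r),\qquad Q'=[t,t+\tfrac{15}{16}r^2]\times B(x,2r).$$
Let $\|\cdot\|_{p,Q}$ be the $L^p$ norm for normalized Lebesgue measure on $Q$, and $[\cdot]_{\gamma,Q}$ the parabolic Hölder seminorm. Write $Lv=v_t+\alpha(t,x):D^2v$, with $\alpha$ Borel and elliptic. We use the following classical facts.

(F1) ([10, Chapter 2], [17].) Let $dX=\sigma_s\,dW$ with $\sigma_s\sigma_s^T$ elliptic. Then
$$E_t\int_t^{t+r^2}|F(s,X_s)|\,ds\le Cr^{d/(d+1)}\|F\|_{L^{d+1}},$$
and Itô's formula holds for functions in $W^{1,2}_{p,\mathrm{loc}}$. An SDE of this form with Borel coefficient $\sigma(s,x)$ has a weak solution. If $\sigma$ is uniformly continuous in $x$, uniformly in $s$, the solution is unique in law and its marginals at later times have full support.

(F2) ([12].) For some $\gamma>0$ and all $r>0$, $\ r^\gamma[v]_{\gamma,Q}\le C(\operatorname{osc}_{Q'}v+r^2\sup_{Q'}|Lv|)$.

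(F3) ([11].) There is $\varepsilon_0>0$, depending only on $d$ and the ellipticity, with the following property. If $|\alpha(t,x)-\alpha(t,x')|\le\varepsilon_0$ whenever $|x-x'|\le\rho_0$, then for $r\le1$
$$\mathcal N_Q(v):=r\sup_Q|Dv|+r^{3/2}[Dv]_{1/2,Q}+r^2\|D^2v\|_{p,Q}\le C\Big(\sup_{Q'}|v|+r^2\|Lv\|_{p,Q'}\Big).$$
Moreover, for large $\lambda$ and $F\in L^p$, the problem $Lv-\lambda v=F$, $v(T)=0$ has a unique solution in $W^{1,2}_p$, and
$$\lambda\|v\|_p+\sqrt\lambda\,\|Dv\|_p+\|D^2v\|_p\le C\|F\|_p.$$
The constants depend on $\rho_0$ but not on $r$ or $\lambda$. Bounded lower order terms are allowed, so the last statement also holds with the weight $(1+|x|^2)^{-1/2}$.

LEMMA 2.2. *Let $X$ be as in* (F1).

(i) *If $\|F\|_{p,Q(t,x,r)}\le Ae^{c|x-X_t|/r}$ for all $x$, then $E_t\int_t^{t+3r^2/4}|F(s,X_s)|^2ds\le Cr^2A^2$. Here $F$ and $A$ may depend on an $\mathcal F_t$-measurable parameter.*

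(ii) *Let $V\ge0$ be bounded, continuous and adapted, and let $\sup_x\|F\|_{L^p([0,T']\times B(x,1))}<\infty$. If $V_t\le E_t\int_t^{T'}|F(s,X_s)|V_s\,ds$ for all $t\le T'$, then $V=0$ on $[0,T']$.*

PROOF. (i) Cover $\mathbb R^d$ by balls $B(x_k,r)$ centered on a lattice of mesh comparable to $r$. The process visits $B(x_k,r)$ before time $t+r^2$ with conditional probability at most $C\exp(-c'|x_k-X_t|^2/r^2)$. On each ball apply Cauchy–Schwarz and then (F1) to $F^4$, and sum over $k$.

(ii) By (i) with $r=1$, $E_t\int_t^{(t+\tau)\wedge T'}|F|\,ds\le C\sqrt\tau$ for small $\tau$. Choose $C\sqrt\tau<1$ and argue backward over intervals of length $\tau$. □

LEMMA 2.3. (i) *For every weak solution, $Y$ is bounded and*
$$|Y_t-g(X_t)|^2+E_t\int_t^T|Z_s|^2ds+E_t\sup_{s\ge t}|Y_s-Y_t|^2\le C\omega(\sqrt{T-t})^2.\tag{2.1}$$

(ii) *Let $v\in W^{1,2}_{p,\mathrm{loc}}$ be continuous up to $T$ and of at most linear growth, with $Lv$ bounded and $v(T)=g$. Then $|v(t,x)-g(x)|\le C\omega(\sqrt{T-t})$, and $v$ is uniformly continuous. The bounds depend on $\alpha$ only through its ellipticity.*

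(iii) *Let $u$ solve* (1.2). *From each $(t,x)$ there is a weak solution with $Y=u(\cdot,X)$, and all such weak solutions have the same law. Distinct solutions $u$ give distinct laws from $(0,x)$.*

PROOF. (i) With $r=\sqrt{T-t}$, we have $\omega(|X_T-X_t|)\le(1+|X_T-X_t|/r)\,\omega(r)$ and $r^2\le C\omega(r)$. Now use $Y_t=E_t[g(X_T)+\int_t^Th\,ds]$, the Itô isometry and Doob's inequality.

(ii) Represent $v$ by a diffusion with generator $\alpha:D^2$ and argue as in (i). Away from $T$, apply (F2).

(iii) By (ii) and (F1), the SDE $dX=\sigma(s,X,u(s,X))\,dW$ is weakly well posed. Itô's formula shows that $Y=u(\cdot,X)$, $Z=Du\,\sigma$ solves the backward equation, and $Z$ is square integrable because $Y$ and $h$ are bounded. For any weak solution with $Y=u(\cdot,X)$, the process $X$ solves the same SDE, $dW=\sigma^{-1}dX$, and $Z\,dt=d\langle Y,W\rangle$. This determines the law. The last assertion follows from the full support of $X_t$. □

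**3. Existence, and a general criterion in the scalar case.** We construct solutions of (1.2) by an approximation that also yields comparison when $m=1$.

Put $f(t,x,y,q)=h(t,x,y,q\sigma(t,x,y))$ and, for each component $l$,
$$f^l_n(t,x,y,q)=\sup_{y',q'}\{f^l(t,x,y',q')-n|y-y'|-n|q-q'|\}.$$
Let $a_n$ be mollifications of $a$ in $y$, so that $\varepsilon_n:=\sup|a_n-a|\to0$. Let $g_n$ be mollifications of $g$ plus small constants, chosen so that $g_n^l\ge g^l$ and $g_n\to g$ uniformly. Consider
$$u^l_t+a_n(t,x,u):D^2u^l+\varepsilon_n|D^2u^l|+f^l_n(t,x,u,Du)=0,\qquad u(T)=g_n.\tag{3.1}$$

LEMMA 3.1. *For large $n$,* (3.1) *has a solution $u_n$ such that $Du_n$ is bounded and $\sup_x\|D^2u_n\|_{L^p([0,T]\times B(x,1))}<\infty$. The functions $u_n$ are uniformly bounded and uniformly equicontinuous.*

PROOF. Let $\mathcal K$ be the set of functions with the bound and the modulus of continuity given by Lemma 2.3(ii) for the data $g_n$, for $|Lv^l|\le\|h\|_\infty$, and for $(4K)^{-1}I\le\alpha\le KI$. This set can be chosen independently of $n$. It is convex, and compact for locally uniform convergence.

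For $v\in\mathcal K$, replace the undifferentiated argument $u$ in (3.1) by $v$. When $\varepsilon_n$ is small, (F3) and the contraction principle give a unique solution $u$ in the Sobolev space with weight $e^{\lambda t}(1+|x|^2)^{-1/2}$, where $\lambda=\lambda(n)$ is large. The same estimate and dominated convergence show that $v\mapsto u$ is continuous.

By Sobolev embedding, $u$ grows at most linearly. Each $u^l$ solves a linear equation with the coefficient $a_n(t,x,v)+\varepsilon_nD^2u^l/|D^2u^l|$, where $0/0=0$. Hence $u\in\mathcal K$, and the Schauder–Tychonoff theorem gives a fixed point $u_n$. For large $n$ this coefficient satisfies the hypothesis of (F3), uniformly in $n$. Applying (F3) to $u_n-g_n$, extended by zero beyond $T$, gives the bounds on the derivatives. □

PROPOSITION 3.2. *A subsequence of $(u_n)$ converges locally uniformly to a solution of* (1.2). *In particular,* (1.1) *has a weak solution.*

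*The same convergence holds for any sequence of solutions of* (1.2) *whose terminal functions are uniformly bounded, have a common modulus and converge locally uniformly to $g$.*

PROOF. By Lemma 2.3(ii) and (F3), along a subsequence the functions converge locally uniformly. On $\{t<T\}$, their gradients converge locally uniformly, and their Hessians and time derivatives converge weakly in $L^p_{\rm loc}$. Also $f_n(t,x,y_n,q_n)\to f(t,x,y,q)$ whenever $(y_n,q_n)\to(y,q)$. We may therefore pass to the limit in the equation. □

THEOREM 3.3. *Let $m=1$ and assume only* (H1) *and* (H2). *Then* (1.2) *has solutions $u_-\le u_+$ such that every weak solution, from any starting point, satisfies*
$$u_-(t,X_t)\le Y_t\le u_+(t,X_t).$$
*For any $x$, uniqueness in law holds for* (1.1) *if and only if* (1.2) *has exactly one solution.*

PROOF. Put $\delta=Y-u_n(\cdot,X)$ and $\zeta=Z-Du_n\,\sigma(t,X,Y)$. Then $\delta_T\le0$ and $d\delta=-\Gamma\,dt+\zeta\,dW$, where, omitting the arguments $(t,X)$,
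$$
\begin{aligned}\Gamma&=f(Y,Z\sigma(Y)^{-1})-f_n(u_n,Du_n)+[a(Y)-a_n(u_n)]:D^2u_n-\varepsilon_n|D^2u_n|\\&\le C_n\big(|\delta|(1+|D^2u_n|)+|\zeta|\big).\end{aligned}
$$
Itô's formula for $(\delta^+)^2$ and Young's inequality give
$$(\delta_t^+)^2\le C_nE_t\int_t^T(1+|D^2u_n|)(\delta_s^+)^2ds.$$
By Lemma 2.2(ii), $\delta\le0$. Let $u_+$ be the limit in Proposition 3.2. The same argument for the equation of $-Y$ gives $u_-$. The equivalence now follows from Lemma 2.3(iii). □

REMARK 3.4. (i) If the coefficients are also continuous in $t$, then $u_\pm$ are viscosity solutions [3]. The comparison hypothesis of [15, Theorem 5.6] then forces $u_-=u_+$, and its uniqueness conclusion follows.

(ii) The upper bound used only $Y_T\le g(X_T)$. Hence $u_+$ dominates every solution of the PDE with a smaller terminal function.

**4. Uniqueness.** In this section $d$ and $m$ are arbitrary, and (L$_\kappa$) and (G$_\omega$) hold. Fix a solution $u$ of (1.2) and any weak solution of (1.1). Put
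$$\delta=Y-u(\cdot,X),\qquad\zeta=Z-Du\,\sigma(t,X,Y),\qquad\Theta=(X,Y,\delta).$$
For a deterministic triple $\theta=(x,y,\delta)$, define the tensor $B(t,\theta)$ by
$$B(t,\theta)\cdot D^2u=\sum_l\delta^l\,[a(t,x,y)-a(t,x,y-\delta)]:D^2u^l.$$
By Itô's formula, $d\delta=-\Gamma\,dt+\zeta\,dW$, where
$$\Gamma=[a(t,X,Y)-a(t,X,u)]:D^2u+O\big(|\delta|(1+|Du|)+|\zeta|\big).\tag{4.1}$$
Consequently, for $t\le t'<T$,
$$|\delta_t|^2+\frac12E_t\int_t^{t'}|\zeta|^2ds\le E_t|\delta_{t'}|^2+E_t\int_t^{t'}\Big[2B(s,\Theta_s)\cdot D^2u+C|\delta|^2(1+|Du|)\Big]ds.\tag{4.2}$$

We use a dyadic partition near $T$. For large $j$, put
$$r_j=2^{-j},\quad t_j=T-r_j^2,\quad I_j=[t_j,t_{j+1}],\quad Q_j(x)=I_j\times B(x,r_j),\quad\xi_j=X_{t_j}.$$
Write $\omega_j=\omega(r_j)$, $\kappa_j=\kappa(r_j)$ and $M_j=\|\sup_{t\ge t_j}|\delta_t|\|_\infty$. Lemma 2.3 gives $M_j\le C\omega_j$. Define
$$e_j(x)=r_j^2+r_j\sup_{z}e^{-|z-x|/r_j}|Du(t_j,z)|,\qquad\langle F\rangle_j(x)=r_j^{-d}\int e^{-|z-x|/r_j}F(z)\,dz.$$
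For $F\ge0$, both $\phi=e_j$ and $\phi=\langle F\rangle_j$ satisfy
$$\phi(x')\le e^{|x-x'|/r_j}\phi(x).\tag{4.3}$$
We use repeatedly that $\sup_{s\ge t_j}|X_s-\xi_j|/r_j$ has uniformly bounded conditional exponential moments of each order.

LEMMA 4.1. (i) *We have $e_j\le C\omega_j$ and $\mathcal N_{Q_j(x)}(u)\le Ce_{j+2}(x)$. Moreover,*
$$E_{t_j}\Big(\int_{I_j}(1+|Du|+|D^2u|)(s,X_s)\,ds\Big)^2\le Ce_{j+2}(\xi_j)^2.\tag{4.4}$$

(ii) *Let $R\ge1$, $0<\eta\le\frac12$ and $j\ge j(R,\eta)$. If $s\ge t_j+\eta^2r_j^2/2$, then*
$$P_{t_j}(|X_s-z|\le\eta r_j)\ge c(R,\eta)>0\quad\text{on }\{|\xi_j-z|\le Rr_j\}.$$
*If $R=1$ and $s\ge t_{j+1}$, the lower bound can be taken to be $c_0\eta^d$, with $c_0\in(0,1)$ independent of $\eta$.*

PROOF. (i) The first bound follows from (F3) applied to $u-g(x)$. For $(s,z)\in[t_j,t_{j+2}]\times B(x,2r_j)$, Lemma 2.3(iii) gives $u(s,z)=Eu(t_{j+2},X^{s,z}_{t_{j+2}})+O(r_j^2)$. By the definition of $e_{j+2}$,
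$$|u(t_{j+2},z')-u(t_{j+2},x)|\le e^{|z'-x|/r_{j+2}}e_{j+2}(x).$$
Thus $|u(s,z)-u(t_{j+2},x)|\le Ce_{j+2}(x)$, and (F3) gives the second bound. Then (4.4) follows from (4.3) and Lemma 2.2(i).

(ii) Write $X_s-\xi_j=\int_{t_j}^s\sigma(\tau,\xi_j,Y_{t_j})\,dW_\tau+\mathcal R$. By (H1) and (2.1), $E_{t_j}|\mathcal R|^2=o(r_j^2)$ uniformly as $j\to\infty$. The integral is conditionally Gaussian, with covariance comparable to $(s-t_j)I$. It satisfies twice the asserted lower bounds for the ball of radius $\eta r_j/2$, with suitable constants. Finally, $P_{t_j}(|\mathcal R|>\eta r_j/2)\to0$. □

Fix integers $i<J$, with $i$ larger than a constant depending only on the coefficients. Until (4.7), $E$, $P$ and the $L^2$ norm $\|\cdot\|$ are conditional on $\mathcal F_{t_i}$. No constant depends on $i$ or $J$. Put
$$M=M_i,\qquad N^2=E\int_{t_i}^{t_J}|\zeta|^2ds,\qquad S^2=\sum_{j=i}^{J+1}\|e_j(\xi_j)\|^2,\qquad\Lambda^2=\sum_{j=i}^{J-1}\kappa_j^2.$$
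The next lemma compares Lebesgue averages with averages under the law of $X$.

LEMMA 4.2. *For $i\le j\le k$,*
$$E\langle e_k^2\rangle_j(\xi_j)\le C2^{(k-j)/2}\|e_k(\xi_k)\|^2+C2^{i-j}\omega_i^2.$$

PROOF. Fix $z$, and put $\pi_j=r_j^{-d}P(|\xi_j-z|\le r_j)$ and $\mu_j=r_j^{-d}Ee^{-|\xi_j-z|/r_j}$. Choose an integer $l_0$ with $c_0\ge2^{-l_0/2}$. Lemma 4.1(ii) with $\eta=2^{-l}$ gives $\pi_{j+l}\ge c_0\pi_j$ for $1\le l\le l_0$. Hence $\pi_j\le C2^{(k-j)/2}\pi_k$.

Since $r_{j+1}=r_j/2$,
$$\mu_{j+1}\le Cr_j^{-d}Ee^{-2|\xi_j-z|/r_j}\le Ce^{-R}\mu_j+Cr_j^{-d}P(|\xi_j-z|\le Rr_j).$$
Fix $R$ with $Ce^{-R}\le\frac12$. By Lemma 4.1(ii), $\mu_{j+1}\le\frac12\mu_j+C\pi_{j+1}$. Iterating,
$$\mu_j\le2^{i-j}\mu_i+C\sum_{l=i+1}^j2^{l-j}\pi_l\le2^{i-j}\mu_i+C2^{(k-j)/2}\pi_k.$$
Multiply by $e_k(z)^2$ and integrate in $z$. Use $e_k\le C\omega_i$ for the first term and (4.3) for the second. □

LEMMA 4.3. $S\le C(\omega_i+N)$.

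PROOF. Let $i\le j<J$. We estimate the supremum that defines $e_j(\xi_j)$. If $|z-\xi_j|>Rr_j$, then (4.3) gives
$$r_j^2e^{-2|z-\xi_j|/r_j}|Du(t_j,z)|^2\le e^{-R}e^{-|z-\xi_j|/r_j}e_j(z)^2\le Ce^{-R}\langle e_j^2\rangle_j(\xi_j).$$
Suppose instead that $|z-\xi_j|\le Rr_j$. For $|z'-z|\le\eta r_j$ and $\frac12\eta^2r_j^2\le s-t_j\le\eta^2r_j^2$, Lemma 4.1(i) gives
$$r_j|Du(t_j,z)|\le r_j|Du(s,z')|+C\eta^{1/2}e^{4R}e_{j+2}(\xi_j).$$
Square this and average over the occupation measure of $(s,X_s)$ on that cylinder, using Lemma 4.1(ii). Together the two cases yield
$$e_j(\xi_j)^2\le Cr_j^4+Ce^{-R}\langle e_j^2\rangle_j(\xi_j)+C\eta e^{8R}e_{j+2}(\xi_j)^2+C_{R,\eta}E_{t_j}\int_{I_j}|Du(s,X_s)|^2ds.$$
By (4.3), $e_{j+2}(\xi_j)^2\le CE_{t_j}e_{j+2}(\xi_{j+2})^2$. Sum over $j$, use Lemma 4.2 with $k=j$, and bound the last two terms of $S^2$ by $C\omega_i^2$. We obtain
$$S^2\le C\omega_i^2+C(e^{-R}+\eta e^{8R})S^2+C_{R,\eta}E\int_{t_i}^{t_J}|Du|^2ds.$$
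Choose $R$, and then $\eta$, to absorb the middle term. Since $|Du|\le C(|Z|+|\zeta|)$, the claim follows from (2.1). □

We can now estimate the singular term in (4.2).

LEMMA 4.4. *We have*
$$\Big|E\int_{t_i}^{t_J}B(s,\Theta_s)\cdot D^2u\,ds\Big|\le CM^2\omega_i+CM(\omega_i+N)\big(N+M(\omega_i+N+\Lambda)\big).$$

PROOF. We have $|B|\le CM^2$. If $\kappa\equiv1$, then (4.4) bounds the left side by $CM^2\sum_j\|e_{j+2}(\xi_j)\|\le CM^2S\Lambda$, and Lemma 4.3 applies. Assume from now on that $\kappa$ is a modulus.

*Step 1.* For $\theta=(x,y,\delta)$ and $\theta'=(x',y',\delta')$ with $|\delta|,|\delta'|\le M$, put
$$\rho(\theta,\theta')=M|\delta-\delta'|+M^2\big(|y-y'|+\kappa(|x-x'|)\big).$$
Write $a(s,x,y)-a(s,x,y-\delta)=\int_0^1\partial_ya(s,x,y-\tau\delta)\,\delta\,d\tau$. Then (L$_\kappa$) gives
$$|B(s,\theta)-B(s,\theta')|+M^2|a(s,x,y)-a(s,x',y')|\le C\rho(\theta,\theta').\tag{4.5}$$
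Let $G^\theta_{t,s}$ be the centered Gaussian density with covariance $2\int_t^sa(\tau,x,y)\,d\tau$, and set
$$\Phi^\theta(t,z)=\int_{t\wedge t_J}^{t_J}\!\int B(s,\theta)\cdot D^2u(s,z+z')\,G^\theta_{t,s}(z')\,dz'\,ds.$$
This is the solution given by (F3) of the frozen equation
$$\Phi_t+a(t,x,y):D_z^2\Phi+1_{\{t<t_J\}}B(t,\theta)\cdot D^2u=0,$$
and it vanishes for $t\ge t_J$. For $i\le j<J$, put $H_j=\sum_{k=j+2}^{J+1}2^{j-k}\langle e_k\rangle_j$. This function satisfies (4.3), and $e_{j+2}\le CH_j$. We claim that, for $t\in[t_j,t_{j+2}]$,
$$
\begin{gathered}|\Phi^\theta(t,z)|+r_j^2\|D^2\Phi^\theta\|_{p,Q_j(z)}\le CM^2H_j(z),\\|\Phi^\theta(t,z)-\Phi^{\theta'}(t,z)|\le C\rho(\theta,\theta')H_j(z).\end{gathered}\tag{4.6}
$$

Integrate by parts once in $z'$. The kernel $DG^\theta_{t,s}$ is bounded by $C(s-t)^{-(d+1)/2}e^{-c|z'|^2/(s-t)}$. The difference $DG^\theta_{t,s}-DG^{\theta'}_{t,s}$ has the same bound multiplied by $\sup_\tau|a(\tau,x,y)-a(\tau,x',y')|$. On $I_k$ we have $|Du|\le Ce_{k+2}/r_k$.

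If $k\le j+2$, the interval $I_k$ therefore contributes at most $CM^2e_{k+2}(z)\le CM^2\langle e_{k+2}\rangle_j(z)$ to $|\Phi^\theta|$. If $k\ge j+3$, then $s-t$ is comparable to $r_j^2$, and $I_k$ contributes at most $CM^2(r_k/r_j)\langle e_{k+2}\rangle_j(z)$. This proves the bound on $\Phi^\theta$ and, with (4.5), the bound on the difference. The bound on $D^2\Phi^\theta$ follows from (F3) and Lemma 4.1(i).

*Step 2.* Let $\theta_j=\Theta_{t_j}$, $\Phi_j=\Phi^{\theta_j}$ and $\rho_j=\sup_{s\in I_j}\rho(\Theta_s,\theta_j)$. Apply Itô's formula to $\Phi_j(s,X_s)$ on $I_j$ and sum over $j$:
$$
\begin{aligned}E\int_{t_i}^{t_J}B(s,\Theta_s)\cdot D^2u\,ds=\Phi_i(t_i,\xi_i)+\sum_{j=i}^{J-1}E\Big\{&\int_{I_j}[B(s,\Theta_s)-B(s,\theta_j)]\cdot D^2u\,ds\\&+\int_{I_j}[a(s,X_s,Y_s)-a(s,\xi_j,Y_{t_j})]:D^2\Phi_j\,ds\\&+(\Phi_{j+1}-\Phi_j)(t_{j+1},\xi_{j+1})\Big\}.\end{aligned}
$$
The first term is at most $CM^2\omega_i$ in absolute value. By (4.3)–(4.6) and Lemma 2.2(i), the $j$th summand is at most $C\|\rho_j\|\,\|H_j(\xi_j)\|$ in absolute value.

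*Step 3.* By Cauchy–Schwarz, $H_j^2\le C\sum_k2^{j-k}\langle e_k^2\rangle_j$. Lemma 4.2 then gives
$$\sum_j\|H_j(\xi_j)\|^2\le C(S^2+\omega_i^2).$$
Doob's inequality, (4.1) and (4.4) give $\sum_j\|\operatorname{osc}_{I_j}\delta\|^2\le C(N^2+M^2S^2)$. Similarly, (2.1) gives $\sum_j\|\operatorname{osc}_{I_j}Y\|^2\le C\omega_i^2$. Also $\|\kappa(\operatorname{osc}_{I_j}X)\|\le C\kappa_j$. Hence
$$\Big(\sum_j\|\rho_j\|^2\Big)^{1/2}\le CM\big(N+M(S+\omega_i+\Lambda)\big).$$
Cauchy–Schwarz and Lemma 4.3 finish the proof. □

Here is the first half of the main result.

THEOREM 4.5. *Let $d,m\ge1$. Assume* (H1), (H2), (L$_\kappa$), (G$_\omega$) *and* (1.3). *Then* (1.2) *has exactly one solution $u$. For every $x$,* (1.1) *has a weak solution, it is unique in law, and $Y_t=u(t,X_t)$.*

PROOF. *Step 1.* Put $D_{i,J}=\omega_i^2\sum_{j=i}^{J-1}\kappa_j^2=\omega_i^2\Lambda^2$. By (4.2), Lemma 4.4 and the bound $|Du|\le C/r_j$ on $I_j$,
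$$|\delta_{t_i}|^2+\tfrac12N^2\le M_J^2+CM^2\omega_i+CM(\omega_i+N)\big(N+M(\omega_i+N+\Lambda)\big).$$
Recall that $M\le C\omega_i$ is small. In particular, $M^2N\Lambda\le CMN\sqrt{D_{i,J}}$. Young's inequality absorbs all terms containing $N$ and leaves
$$|\delta_{t_i}|^2\le M_J^2+CM_i^2\big(\omega_i+\sqrt{D_{i,J}}+D_{i,J}\big).\tag{4.7}$$

Now let $t\in I_l$ with $i\le l<J$. By (4.2) and Lemmas 2.2(i) and 4.1(i), $|\delta_t|^2\le E_t|\delta_{t_{l+1}}|^2+CM_i^2\omega_i$. The right side of (4.7) is nonincreasing in $i$. Hence (4.7) holds with $M_i^2$ on the left, after enlarging $C$. We can therefore choose $\varepsilon>0$ and $i_0$ such that
$$M_i^2\le2M_J^2\qquad\text{whenever }i_0\le i\le J\text{ and }D_{i,J}\le\varepsilon.\tag{4.8}$$
Increase $i_0$ so that also $\omega_{i_0}^2\kappa_{i_0}^2\le\varepsilon/2$.

*Step 2.* Let $i_{n+1}$ be the least $J>i_n$ such that $\omega_J\le\omega_{i_n}/2$ or $D_{i_n,J}\ge\varepsilon/2$. Then $D_{i_n,i_{n+1}}\le\varepsilon$. In the second case, $\sum_{i_n\le j<i_{n+1}}\kappa_j^2\omega_j^2\ge\varepsilon/8$. Thus, if $i_n\le k<i_{n+1}$,
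$$n\le\log_2\frac{\omega_{i_0}}{\omega_k}+\frac8\varepsilon\sum_{j\le k}\kappa_j^2\omega_j^2.$$
Using (4.8) $n+1$ times, and then $M_k\le C\omega_k$, we get
$$M_{i_0}^2\le2^{n+1}M_k^2\le C\,\omega_k\exp\Big(C\sum_{j\le k}\kappa_j^2\omega_j^2\Big).$$
By (1.3), the right side tends to $0$ along a subsequence. Hence $\delta=0$ on $[t_{i_0},T]$.

On $[0,t_{i_0}]$, (F3) bounds $Du$ and the local $L^p$ norms of $D^2u$ uniformly in $x$. Then (4.2) and Lemma 2.2(ii) give $\delta=0$ there as well. Proposition 3.2 and Lemma 2.3(iii) complete the proof. □

**5. Nonuniqueness: the criterion is sharp.** In the remaining two sections $h=0$, and we reverse time in (1.2), so that $g$ becomes the initial function. By Lemma 2.3(iii), it suffices to produce two solutions of the PDE.

THEOREM 5.1. *Suppose that* (1.3) *fails. Then, with $d=m=1$ and $h=0$, there are $\sigma$ and $g$ satisfying* (H1), (H2), (L$_\kappa$) *and* (G$_\omega$) *for which uniqueness in law fails for every $x$. The function $\sigma$ is uniformly continuous in $(t,x,y)$ and smooth for $t<T$.*

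PROOF. We may assume $\omega,\kappa\le1$. We choose, in this order, a large absolute integer $\lambda\ge8$, a large number $\Lambda$, and an integer $n_0$ so large that $\Lambda2^{-n_0}$ is small. In Steps 2–4 the constants $C,c$ are absolute.

*Step 1. The function $g$.* Put $\lambda_k=\lambda^k$, $\omega_k=\omega(1/\lambda_k)$ and $\kappa_k=\kappa(1/\lambda_k)$. Let $k_n=\min\{k\ge0:\omega_k<2^{1-n}\}$. The *$n$th block* consists of the indices $k_n\le k<k_{n+1}$, and may be empty. For $k$ in this block put $\gamma_k=2^{-n}\kappa_k$, and let $D_n$ be the sum of $\gamma_k^2$ over the block. Since (1.3) fails, there is $c_1>0$ such that
$$\sum_{n'\le n}D_{n'}\ge c_1n\qquad\text{for all large }n.\tag{5.1}$$
We use only the nonempty blocks with $n\ge n_0$, and take block $n_0$ to be nonempty.

Within each block define
$$F_{k_n}=0,\qquad F_{k+1}=F_k+\Delta_k,\qquad\Delta_k=\gamma_k(1-F_k^2)\cos(\lambda_kx).$$
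By induction, $|F_k|\le1$ and $F_k$ has degree at most $2\lambda_{k-1}$. The frequencies of $\Delta_k$ therefore lie between $\lambda_k/2$ and $2\lambda_k$ in absolute value. By Bernstein's inequality and [2, Lemma 2.4],
$$|\partial_x^le^{t\partial_x^2}\Delta_k|\le C\gamma_k\lambda_k^le^{-c\lambda_k^2t},\qquad0\le l\le3.\tag{5.2}$$
Put
$$f^n=\sum_{k_n\le k<k_{n+1}}e^{t\partial_x^2}\Delta_k,\qquad v=\sum_{n\ge n_0}2^{-n}f^n,\qquad g=v(0,\cdot).$$
Since $|f^n|\le1$, the function $v$ is a bounded continuous solution of $v_t=v_{xx}$.

To check (G$_\omega$), let $\lambda_{k+1}^{-1}<|x-x'|\le\lambda_k^{-1}$ with $k\ge k_{n_0}$. The terms of $g$ with index $l\ge k$ sum to $O(\omega_k)$ uniformly, because partial sums within a block are bounded by $1$. Since $\omega_l\le\min(1,\omega_k\lambda_k/\lambda_l)$, the remaining terms have Lipschitz constant at most
$$C\sum_{l<k}\omega_l^2\lambda_l\le C\sum_l\min\big(\lambda_l,(\omega_k\lambda_k)^2/\lambda_l\big)\le C\omega_k\lambda_k.$$
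Thus $|g(x)-g(x')|\le C\omega_k$, and (G$_\omega$) follows.

*Step 2. Estimates in one block.* Put $\tau_n=2\lambda_{k_n}^{-2}$ and $J_n=[\tau_{n+1},\tau_n]$. Fix $n$, write $f=f^n$, and let $t\in J_n$. With sums over the $n$th block, define
$$\beta(t)=\sum_k\gamma_k\min\Big(\lambda_k\sqrt t,\frac1{\lambda_k\sqrt t}\Big),\qquad D(t)=\sum_{k:\,\lambda_k^2t\le1}\gamma_k^2.$$
Note that $D(\tau_{n+1})=D_n$. From (5.2) and Cauchy–Schwarz,
$$t^{l/2}|\partial_x^lf|\le C\beta\le C2^{-n}\quad(1\le l\le3),\qquad\int_t^{\tau_n}\beta^2\frac{ds}s\le C(D(t)+4^{-n}).\tag{5.3}$$
Since $\kappa_k\le\kappa(\sqrt t)\max(1,(\lambda_k\sqrt t)^{-1})$, we also have
$$t|f_{xx}|+t^{3/2}|f_{xxx}|\le C2^{-n}\kappa(\sqrt t).\tag{5.4}$$

The contribution $\hat v=v-2^{-n}f$ of the other blocks satisfies
$$2^nt|\hat v_{xx}|\le C2^{-n_0}(t/\tau_n+\tau_{n+1}/t).\tag{5.5}$$
Indeed, a term with index $l<k_n$ has amplitude at most $2^{-n_0}\omega_l\le2^{1-n_0-n}\lambda_{k_n}/\lambda_l$. A term with $l\ge k_{n+1}$ has amplitude at most $4^{-n}$. Summing (5.2) gives (5.5).

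We next claim that there is a bounded function $q\ge0$ on $J_n$ such that
$$f_x^2+tf_{xx}^2\ge q(t)\ \text{ where }|f|\le\tfrac12,\qquad\int_t^{\tau_n}q\,ds\ge c_2D(t),\tag{5.6}$$
with $c_2>0$ absolute. Let $\lambda_k^{-2}\le t\le2\lambda_k^{-2}$ and $|f(t,x)|\le\frac12$. By (5.2), $|f(t,x)-F_k(x)|\le C2^{-n}$, so $1-F_k(x)^2\ge\frac12$. Moreover, $|(F_k^2)'|\le4\lambda_k/\lambda$. Freezing the factor $1-F_k^2$ at $x$ in the heat kernel integral for $\Delta_k$, we get
$$\big|(\sqrt t\,\partial_x,\ t\,\partial_x^2)\,e^{t\partial_x^2}\Delta_k(x)\big|\ge\big(\tfrac12e^{-2}-C/\lambda\big)\gamma_k.$$
The sequence $\gamma_l$ is nonincreasing. Estimating the other terms by (5.2) therefore gives
$$(tf_x^2+t^2f_{xx}^2)^{1/2}\ge\nu_k:=\Big[\big(\tfrac12e^{-2}-C/\lambda\big)\gamma_k-C\sum_{k_n\le l<k}\lambda^{l-k}\gamma_l\Big]^+,$$
with $C$ independent of $\lambda$. For large $\lambda$, Young's convolution inequality gives $\sum\nu_k^2\ge c\sum\gamma_k^2$ on every initial segment of the block. Take $q=\nu_k^2/t$ on these time windows and $q=0$ elsewhere. This proves (5.6).

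*Step 3. The coefficient.* Choose a smooth $\chi_n$ with $0\le\chi_n\le1$, compactly supported in the interior of $J_n$, such that $\int_{J_n}(1-\chi_n)\,dt/t\le1$. Let $\phi\in C_c^\infty(\mathbb R)$ equal the identity on $[-1,1]$. Put $\ell_n=1$ if $\kappa$ is a modulus, and $\ell_n=2^{-n}$ if $\kappa\equiv1$. For $t\in J_n$ define
$$b=\Lambda2^n\chi_n\,t f^n_{xx},\qquad a(t,x,y)=1+b(t,x)\,\ell_n\,\phi\Big(\frac{y-v(t,x)}{\ell_n}\Big).$$
Set $a=1$ at all other times. By (5.4),
$$|b|+\sqrt t\,|b_x|\le C\Lambda\kappa(\sqrt t).$$
Thus $a$ is Lipschitz in $y$, smooth for $t>0$, and tends to $1$ uniformly as $t\to0$. For large $n_0$ we have $\frac12\le a\le\frac32$ and $\tau_{n_0}<T$.

If $\kappa$ is a modulus, then $a_{yy}$ is bounded. Since $\sqrt t\,|v_x|\le C$, the increments of $a$ and $a_y$ over a distance $r$ in $x$ are at most $C\Lambda\kappa(\sqrt t)\min(1,r/\sqrt t)\le C\Lambda\kappa(r)$. Hence $\sigma(t,x,y)=\sqrt{2a(T-t,x,y)}$ has the stated properties. Since $\phi(0)=0$, the function $v$ solves
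$$u_t=a(t,x,u)u_{xx},\qquad u(0,\cdot)=g.\tag{5.7}$$

*Step 4. A subsolution on $J_n$.* Let $\mathcal H=\partial_t-\partial_x^2$ and $U(f)=(1-4f^2)_+^3$. With $s=1-4f^2>0$, we have
$$U''+75U=48s+3s(4-5s)^2\ge48s\ge\frac{U'^2}{3U}.$$
Put $\rho=-\Lambda tf_x^2/4$ and $\Psi=U(f)e^\rho\in[0,1]$. Since $\mathcal Hf=0$,
$$\mathcal H\rho=-\tfrac14\Lambda f_x^2+\tfrac12\Lambda tf_{xx}^2.$$
By (5.3), $2\rho_x^2\le f_x^2$ when $\Lambda2^{-n_0}$ is small. For $\Lambda\ge608$ we obtain, where $\Psi>0$,
$$
\begin{aligned}\frac{\mathcal H\Psi}\Psi&=-\frac{U''}Uf_x^2-2\frac{U'}Uf_x\rho_x-\rho_x^2+\mathcal H\rho\\&\le75f_x^2+2\rho_x^2+\mathcal H\rho\le-\frac\Lambda8f_x^2+\frac\Lambda2tf_{xx}^2.\end{aligned}
$$
On the other hand,
$$bv_{xx}=\Lambda\chi_ntf_{xx}(f_{xx}+2^n\hat v_{xx})\ge\tfrac34\Lambda tf_{xx}^2-\mathcal E(t),$$
where $\mathcal E(t)=\Lambda t\sup_x[(1-\chi_n)f_{xx}^2+4^n\hat v_{xx}^2]$. By (5.3) and (5.5), $\int_{J_n}\mathcal E\le C\Lambda4^{-n_0}\le1$. With (5.6), these inequalities give
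$$\mathcal H\Psi\le\big(bv_{xx}-\tfrac18\Lambda q+\mathcal E\big)\Psi.$$
Also, by (5.3), $|b\Psi_{xx}|\le C_0\Lambda2^n\beta^2/t$ with $C_0$ absolute.

For $0<\eta\le1$, put $\vartheta=\frac18\Lambda q-\mathcal E-C_0\Lambda\eta\beta^2/t$. Suppose that $\mu'=\vartheta\mu$ and $0<\mu\le\eta2^{-n}$ on $J_n$. Then $w=\mu(t)\Psi$ satisfies $0\le w\le\ell_n$ and
$$\mathcal Hw\le bw\,(v_{xx}+w_{xx}).$$
This says that $v+w$ is a subsolution of the equation in (5.7) on $J_n$. By (5.3) and (5.6), we can fix an absolute $\eta$ such that
$$\int_t^{\tau_n}\vartheta\,ds\ge\tfrac1{16}\Lambda c_2D(t)-2,\qquad t\in J_n.\tag{5.8}$$

*Step 5. Conclusion.* Define $\mu$ backward in time from $\mu(\tau_{n_0})=\mu_0>0$. Solve $\mu'=\vartheta\mu$ on each $J_n$, and set $\mu(\tau_n-)=2\mu(\tau_n+)$ at each junction. Take $\Lambda c_1c_2\ge80$. By (5.1) and (5.8), on $J_n$,
$$\mu\le\mu_0\exp\Big(3(n-n_0+1)-\frac{\Lambda c_2}{16}\sum_{n_0\le n'<n}D_{n'}\Big)\le C'\mu_0e^{-2n},$$
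with $C'$ independent of $n$. For small $\mu_0$, the condition $\mu\le\eta2^{-n}$ therefore holds on every $J_n$.

At $t=\tau_n$ we have $|f^n|\le C2^{-n}$ and $|\rho|\le C\Lambda4^{-n}$, so the function $\Psi$ of block $n$ is at least $\frac12$ there. Hence $w$ can only jump downward as $t$ increases. Moreover, $w\to0$ uniformly as $t\to0$.

Let $u^\varepsilon$ solve the equation in (5.7) with initial function $g+\varepsilon$. Then $u^\varepsilon\ge v+w$ for small $t$. On each $J_n$ the function $(v+w)_{xx}$ is bounded and $a$ is Lipschitz in $y$, so the linear maximum principle propagates this inequality up to $\tau_{n_0}$. Let $\varepsilon\to0$. Proposition 3.2 gives a solution $u$ of (5.7) with $u\ge v+\mu_0/2$ at time $\tau_{n_0}$. Thus $u\ne v$. □

COROLLARY 5.2. (i) *Under* (L$_1$), *uniqueness in law holds if $\omega(r)=o(|\log r|^{-1/2})$. It can fail if $\omega(r)=|\log r|^{-1/2}$ near $0$.*

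(ii) *Let $\omega(r)=|\log r|^{-\alpha}$ and $\kappa(r)=|\log r|^{-\alpha'}$ near $0$, with $\alpha>0$ and $\alpha'\ge0$. Uniqueness in law holds for all such equations if and only if $\alpha+\alpha'>\frac12$.*

(iii) *Condition* (L$_\kappa$) *implies uniqueness in law for every bounded uniformly continuous $g$ if and only if $\int_0^1\kappa(r)^2\,dr/r<\infty$.*

PROOF. Evaluate (1.3). For necessity in (iii), normalize $\kappa\le1$ and take $\omega(r)=(1+\int_r^1\kappa^2\,ds/s)^{-1/2}$ for $r\le1$. The quotient in (1.3) then equals $2$. Since $\omega(r)/r$ is nonincreasing, $\omega$ is comparable to a modulus. □

**6. Nonuniqueness: the autonomous case.** By Corollary 5.2(iii), if $\sigma=\sigma(y)$ is $C^{1,1}$ and $h=0$, then every bounded uniformly continuous $g$ gives uniqueness. We show that this fails in $C^{1,\alpha}$ for every $\alpha<1$.

Let $d=2$, $m=1$ and $\sigma(y)=\operatorname{diag}(s(y),1)$, where
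$$s\in C_b^1(\mathbb R),\qquad\inf s>0,\qquad s'\text{ has unbounded variation on every interval.}\tag{6.1}$$
An example is $s(y)=2+\sum_{k\ge1}4^{-k}\sin(2^ky)$. It belongs to $C^{1,\alpha}$ for all $\alpha<1$, and $s'$ is nowhere differentiable [8]. The PDE is
$$2u_t=s(u)^2u_{x_1x_1}+u_{x_2x_2}.\tag{6.2}$$

For bounded Lipschitz $g$, Theorem 4.5 gives a unique solution $S_tg$. By uniqueness, $S_t$ is a semigroup that respects translations and parabolic scaling. It preserves order by Remark 3.4(ii). By Proposition 3.2, it is continuous under locally uniform convergence of uniformly bounded, uniformly Lipschitz data.

Call a Lipschitz $\mathbb Z^2$-periodic function a *pattern*. For a pattern $q$, the maximum principle and (F2) give a constant $\mathcal M(q)$ such that
$$|S_tq-\mathcal M(q)|\le Ct^{-\gamma/2}\operatorname{osc}q.\tag{6.3}$$
The functional $\mathcal M$ is monotone, and continuous along uniformly convergent, uniformly Lipschitz sequences. Let $\beta_1'=s^{-2}$ and $\beta_2(y)=y$. If $q$ depends only on $x_i$, then (6.2) conserves $\int_0^1\beta_i(u)\,dx_i$, so
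$$\beta_i(\mathcal M(q))=\int_0^1\beta_i(q)\,dx_i.\tag{6.4}$$

LEMMA 6.1. *Let $G(x,\xi)$ be Lipschitz and $\mathbb Z^2$-periodic in each of $x,\xi\in\mathbb R^2$. Put $q_N(x)=G(x,Nx)$ and $\bar G(x)=\mathcal M(G(x,\cdot))$.*

(i) *If $\phi<\bar G$ is a pattern, then for all large integers $N$ we have $S_t\phi\le S_tq_N$ for $t\ge T$. The same holds with the inequalities reversed.*

(ii) *If $G$ depends on $x$ only through $x_i$, then $\beta_i(\mathcal M(q_N))\to\int_0^1\beta_i(\bar G)\,dx_i$.*

*Both statements are uniform when $G$ and $\phi$ depend in a jointly Lipschitz way on a parameter in a compact interval.*

PROOF. Fix $\tau>0$ and let $x_N\to x$. Write $Nx_N=z_N+\xi_N$ with $z_N\in\mathbb Z^2$ and, along a subsequence, $\xi_N\to\xi$. By scaling and continuity,
$$S_{\tau/N^2}q_N(x_N)=S_\tau\big[G((z_N+\cdot)/N,\cdot)\big](\xi_N)\longrightarrow S_\tau[G(x,\cdot)](\xi).$$
With (6.3), this gives
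$$\limsup_N\|S_{\tau/N^2}q_N-\bar G\|_\infty\le C\tau^{-\gamma/2}.$$
A convergent sequence of parameters can be included in the same argument. Since $S_{\tau/N^2}\phi\to\phi$ uniformly, (i) follows by taking $\tau$ large and using order preservation. For (ii), approximate $\bar G$ from above and below by Lipschitz functions of $x_i$, let $t\to\infty$ in (i), and use (6.4). □

The next lemma shows that an arbitrarily small shift of a suitable pattern changes $\mathcal M$ by a fixed amount.

LEMMA 6.2. *For $y_0\in\mathbb R$ and $R>0$ there is $w>0$ with the following property. For every $\eta\in(0,1]$, some pattern $q$ satisfies*
$$|q-y_0|\le R,\qquad\mathcal M(q)<y_0-w,\qquad\mathcal M(q+\eta)>y_0+w.$$

PROOF. Let $J=[y_0-R,y_0+R]$ and $J'=[y_0-R/2,y_0+R/2]$. Let $\mathcal K_\eta$ be the closure of the set of pairs $(\mathcal M(q),\mathcal M(q+\eta))$, where $q$ ranges over the $J$-valued patterns. It contains $(y,y+\eta)$ for all $y\in J$.

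Given two such patterns $q_0,q_1$, apply Lemma 6.1(ii) to $G$ and $G+\eta$, where
$$G(x,\xi)=(1-\chi(x_i))q_0(\xi)+\chi(x_i)q_1(\xi).$$
Let the periodic Lipschitz function $\chi$, with $0\le\chi\le1$, approach the indicator of an interval. It follows that $(\beta_i\times\beta_i)(\mathcal K_\eta)$ is convex for $i=1,2$. Hence, for $\ell(y)=\max\{y':(y,y')\in\mathcal K_\eta\}$, both $\ell$ and $\beta_1\circ\ell\circ\beta_1^{-1}$ are concave.

Put $k(y)=\ell(y)-y$ and $\varepsilon=\varepsilon_\eta=k(y_0)$. Since $k$ is positive and concave on $J$,
$$\varepsilon/2\le k\le2\varepsilon,\qquad|k'|\le4\varepsilon/R\qquad\text{on }J',\tag{6.5}$$
where we use right derivatives. We claim that $\varepsilon_*:=\inf_\eta\varepsilon_\eta>0$.

Otherwise let $\varepsilon\to0$ along a sequence, and put $\psi=2\log s$. The two concavity properties say that
$$\varepsilon^{-1}\log\ell'\qquad\text{and}\qquad\varepsilon^{-1}\big[\log\ell'-(\psi\circ\ell-\psi)\big]$$
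are nonincreasing on $J'$. Both are uniformly bounded by (6.5). Thus $(\psi\circ\ell-\psi)/\varepsilon$ has uniformly bounded variation on $J'$. Along a subsequence, $k/\varepsilon$ converges uniformly to a Lipschitz function $k_*\ge\frac12$, and $(\psi\circ\ell-\psi)/\varepsilon\to\psi'k_*$ pointwise. So $\psi'k_*$, and therefore $s'$, has bounded variation on $J'$. This contradicts (6.1).

Take $w=\min(R/4,\varepsilon_*/8)$. By (6.5), $\ell(y_0-2w)\ge y_0+2w$. The definition of $\mathcal K_\eta$ now supplies $q$. □

LEMMA 6.3. *For $R\in(0,1]$ there is $w>0$ with the following property. For every $\eta\in(0,1]$ there is a Lipschitz function $P(y,\xi)$ on $[-1,1]\times\mathbb R^2$, periodic in $\xi$, such that*
$$|P(y,\cdot)-y|\le R,\qquad\mathcal M(P(y,\cdot))<y,\qquad\mathcal M(P(y,\cdot)+\eta)>y+w.$$

PROOF. Lemma 6.2 and the compactness of $[-2,2]$ give $w\in(0,R/4]$, independent of $\eta$, such that each $y_j=jw\in[-2,2]$ has a pattern $q_j$ with
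$$|q_j-y_j|\le R/2,\qquad\mathcal M(q_j)<y_j-4w,\qquad\mathcal M(q_j+\eta)>y_j+4w.$$
Take a Lipschitz partition of unity $(\chi_j)$ on $\mathbb R$, with $\chi_j$ supported in $[y_j-w,y_j+w]$ and equal to $1$ within distance $w/2-\varepsilon$ of $y_j$. Put
$$G(y,x,\xi)=\sum_j\chi_j(y+w\cos2\pi x_2)\,q_j(\xi).$$
Only indices with $|y_j-y|\le2w$ occur, so $|G-y|\le R$. The function $G(y,x,\cdot)$ equals one of these $q_j$, except for a set of $x_2\in[0,1]$ whose measure tends to $0$ with $\varepsilon$, uniformly in $y$. For small $\varepsilon$, therefore,
$$\int_0^1\mathcal M(G(y,x,\cdot))\,dx_2<y-w,\qquad\int_0^1\mathcal M(G(y,x,\cdot)+\eta)\,dx_2>y+\tfrac32w.$$
By Lemma 6.1(ii), $P(y,\xi)=G(y,\xi,N\xi)$ has the required properties for large $N$. □

THEOREM 6.4. *Let $s$ be any function satisfying* (6.1), *and let $T>0$. There are a continuous periodic function $g$ and a number $\eta_0>0$ such that, for every $x\in\mathbb R^2$, the FBSDE*
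$$dX_t=\operatorname{diag}(s(Y_t),1)\,dW_t,\quad X_0=x,\qquad dY_t=Z_t\,dW_t,\quad Y_T=g(X_T)$$
*has a weak solution with $Y_0\le0$ and another with $Y_0\ge\eta_0$.*

PROOF. Let $w_n$ be given by Lemma 6.3 for $R=2^{-n}$, and put $\eta_n=\min(w_{n+1},2^{-n})$ for $n\ge0$. Let $P_n$ be the function of Lemma 6.3 for $R=2^{-n}$ and $\eta=\eta_n$. Define
$$g_0=0,\qquad g_n(x)=P_n(g_{n-1}(x),N_nx).$$
Then $|g_n-g_{n-1}|\le2^{-n}$, so $|g_n|\le1$ and $g_n$ converges uniformly to a continuous periodic function $g$.

Since $\eta_{n-1}\le w_n$, Lemma 6.1(i) allows us to choose $N_n$ inductively so that
$$S_Tg_n\le S_Tg_{n-1},\qquad S_T(g_n+\eta_n)\ge S_T(g_{n-1}+\eta_{n-1}).$$
Thus $S_Tg_n\le0$ and $S_T(g_n+\eta_n)\ge\eta_0$ for all $n$. Both sequences of data converge uniformly to $g$, so they have a common modulus. Proposition 3.2 gives two solutions of (6.2) with initial function $g$. At time $T$, one is at most $0$ and the other is at least $\eta_0$. Lemma 2.3(iii) gives the two weak solutions. □
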